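# A Cantor Set of Fractality Edges in Quasiperturbed Flatbands

Claude

*Autonomous unpublished manuscript*

## Abstract

Quasiperiodic fields produce critical states in two-band all-bands-flat ladders, and fractality edges between critical and localized states have been observed numerically. I study the ladder with fields on both legs, where no formula for the Lyapunov exponent is known. Take the golden mean, or any frequency of bounded type, and any sufficiently weak but finite perturbation. I prove that a generic ratio of the fields, outside small resonance zones, gives a single Hamiltonian with a Cantor set of fractality edges. Moreover, the boundary of the localized phase fills nearly all of the region that the projected model predicts to be critical. The proof constructs exact edges of arbitrarily high resonance order, at which the localization length diverges with exponent 1/2.

## 1 Introduction

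Flatbands have no kinetic energy scale, so even a weak perturbation decides the nature of their eigenstates. Lee, Andreanov and Flach [1, 2] studied a two-band all-bands-flat (ABF) ladder with a quasiperiodic field on each leg. To first order in the fields they obtained a projected model, which for suitable parameters is the extended Harper model [3] and has a critical-to-insulator transition. At finite field strength they found numerically that critical and localized states coexist. They named the separating energies *fractality edges*.

Such edges, also called anomalous mobility edges [4], have been located exactly in several solvable models [5–7]. The closest rigorous work is that of Wang and Zhou [8]. Their mosaic chain is the ladder with one field switched off, and it has two edges. Solutions of this kind need the complexified Lyapunov exponent of Avila's global theory [9] to be affine. With both fields present it has an additional kink. Kumar, Khaymovich and Sharma [10] met the same obstacle in the ABF diamond chain, where they observed several edges numerically. All published quasiperiodic examples known to me have finitely many edges, as does a typical analytic Schrödinger operator [9].

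This paper shows that the ladder with two fields has uncountably many. The main step is to construct exact eigenstates at resonances of arbitrarily high order while the perturbation strength stays fixed.

Several tools are borrowed. The interpolation argument is Jitomirskaya's [11], applied here to a weighted dual lattice. The perturbation of a Jordan block follows Moser and Pöschel [12], and the use of duality to show that the block is nontrivial follows Puig [13]. The starting points of the construction are the exceptional eigenvectors of the extended Harper model noted in [3].

The paper is organized as follows. Section 2 defines the model and states the result, and Sec. 3 develops the methods. Exact fractality edges are constructed in Sec. 4 and the Cantor set in Sec. 5, followed by conclusions in Sec. 6.

## 2 Model

### 2.1 Semi-detangled basis

Take the ladder of [1] with angles $\theta_{1,2}=\pi/4$ and phase difference $\beta\in\{0,\pi\}$. Place the flatbands at $0$ and $1$, and absorb $\beta$ into the sign of the amplitude $\lambda_2$. With $x_n=x+n\alpha$, the eigenvalue equation of the Hamiltonian $H$ is

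$$
\begin{aligned}
Eu_n&=(\tfrac12+v(x_n))u_n+c(x_n)d_n+\tfrac12 d_{n+1},\\
Ed_n&=(\tfrac12+v(x_n))d_n+c(x_n)u_n+\tfrac12 u_{n-1}.
\end{aligned}\tag{1}
$$

Here $c(x)=2\delta\cos2\pi x$ and $v=\kappa c/\cos\pi\alpha$, where

$$
\delta=\frac{\lambda_1-\lambda_2}{4},\qquad \kappa=\frac{\lambda_1+\lambda_2}{\lambda_1-\lambda_2}\cos\pi\alpha .
$$

The projected model is the limit $\delta\to0$. Its whole spectrum is critical for $|\kappa|\le1$ [1, 3].

The shift $x\to x+\frac12$ reverses $\delta$ and maps $H$ to a unitary copy of $1-H$. It therefore suffices to take $\delta>0$ and study the lower band $\Sigma$. Write $E=\delta e$ and $\varepsilon=\sqrt\delta$. For $|\kappa|\le2$ the band lies in $|e|\le e_0-1$, where $e_0=3+4/|\cos\pi\alpha|$.

The frequency has *bounded type*: $\|j\alpha\|\ge\gamma/|j|$ for $j\ne0$, where $\|\cdot\|$ is the distance to $\mathbb Z$. Any $n$ consecutive multiples of $\alpha$ are then $C/n$-dense modulo 1.

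### 2.2 Lyapunov exponent and filling

Put $w=E-\frac12-v$. The transfer matrix $(d_n,u_{n-1})\mapsto(d_{n+1},u_n)$ is

$$
T=\frac{2M}{c},\qquad M=\begin{pmatrix}w^2-c^2&-w/2\\ w/2&-1/4\end{pmatrix},\qquad \det T=1 .
$$

Let $L(E)$ be its Lyapunov exponent. The zeros of $c$ exclude absolutely continuous spectrum [14]. As in [5, 7], an energy in $\Sigma$ is called *localized* if $L>0$ and *critical* if $L=0$. A *fractality edge* is a critical energy that is a limit of localized energies of the same Hamiltonian.

Let $N$ be the integrated density of states per unit cell, or *filling*. I use the following standard facts.

- $N$ is continuous, and in gaps it lies in $\mathbb Z+\alpha\mathbb Z$ [15]. Any other filling $N\in(0,1)$ determines a unique energy $e_N(\kappa)$. Since $\|\partial_\kappa H\|\le C\delta$, this energy is $C$-Lipschitz in $\kappa$.
- The Thouless formula [16] reads $\int\ln|E-E'|\,dN(E')=L(E)+\ln(\delta/2)$.
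- Lyapunov exponents of analytic cocycles are continuous in the cocycle and convex in the imaginary phase. For $SL(2,\mathbb C)$ cocycles their slopes in $\ln|e^{2\pi ix}|$ are integers [9, 17].
- If the two exponents differ and the top one is affine near the real axis, the cocycle is dominated. Its top exponent is then locally harmonic in holomorphic parameters [17].

### 2.3 Main result

**Theorem.** *Let $\alpha$ have bounded type and let $\eta>0$. Let $J\subset(-1,1)$ be a closed interval that avoids $0$ and $\pm\cos m\pi\alpha$ for $1\le m\le5$. There is $\delta_0>0$ such that the following hold for every $0<\delta<\delta_0$.*

*(a) There is a finite union of intervals $J_\delta\subset J$, with $|J\setminus J_\delta|<\eta$, such that for every $\kappa\in J_\delta$ outside a meagre set, $\Sigma$ contains a Cantor set of fractality edges.*

*(b) Fix any filling $N\in(0,1)\setminus(\mathbb Z+\alpha\mathbb Z)$. For all $\kappa\in J$ outside a set of measure less than $\eta$, the point $(\kappa,e_N(\kappa))$ is critical and is a limit of localized points $(\kappa',e')$.*

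*(c) All points in (a) and (b) are limits, in the $(\kappa,e)$ plane, of edges $E_0$ whose filling lies in $\frac12+\mathbb Z+\alpha\mathbb Z$. On one side of each such edge, $L(E)\sim\mathrm{const}\,|E-E_0|^{1/2}$ along $\Sigma$, with a positive constant.*

Below, $C$ denotes constants that depend only on $\alpha$ and $J$. A small number $\rho$ is fixed first, depending on $\alpha,J,\eta$. Then $\delta_0$ is chosen small depending on $\rho$.

## 3 Analytical methods

### 3.1 Complexified phase

Let $L(E,s)$ be the exponent of $T$ on the circle $|e^{2\pi ix}|=e^s$, and put $s_0=\ln(1/\varepsilon)$.

**Lemma 1.** *For $E\in\Sigma$, $L(E)=L(E,s_0)$.*

*Proof.* Let $1\le s\le\frac32s_0$ and $t=\delta e^s$. Then $|c|\asymp t$ and $M=M_0+O(t)$, with $M_0$ constant and nilpotent. In a Jordan basis of $M_0$, the relation $\det M=O(t^2)$ forces $M_{21}=O(t^2)$. After conjugation by $\mathrm{diag}(1,t)$ all entries are $O(t)$, so $0\le L(E,s)\le C$.

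By convexity, the slope of $L(E,\cdot)$ on $(0,s_0]$ is at most $2C/s_0<1$. Being an integer, it is at most $0$.

The exponent of $M$ is $L(E,s)+\ln(\delta/2)+|s|$, which is even and convex. So the slope of $L(E,\cdot)$ at $0^+$ is $0$ or $-1$. If it is $-1$, then $L(E)>0$ and the exponent of $M$ is constant near $s=0$. Then $M$ is dominated, $L$ is harmonic near $E$, and the Thouless formula gives $E\notin\Sigma$. Hence the slope vanishes throughout. ∎

### 3.2 Dual lattice

Put $\varphi_m=\pi(\theta+m\alpha)$ and substitute

$$
\begin{pmatrix}u_n\\ d_n\end{pmatrix}=\sum_m e^{2\pi i(mx_n+n\theta)}\begin{pmatrix}e^{i\varphi_m}(\varepsilon b_m-ia_m)\\ e^{-i\varphi_m}(\varepsilon b_m+ia_m)\end{pmatrix}.\tag{2}
$$

Define $\vartheta_m=\varphi_m+\varphi_{m+1}$ and

$$
h_m=\kappa-\cos\vartheta_m,\qquad \tilde h_m=\kappa+\cos\vartheta_m,\qquad f^\pm_m=\sin\vartheta_m\pm\kappa\tan\pi\alpha .
$$

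Equation (1) becomes the real symmetric system

$$
\begin{aligned}
h_{m-1}a_{m-1}-ea_m+h_ma_{m+1}+\varepsilon(f^+_{m-1}b_{m-1}+f^-_mb_{m+1})&=0,\\
(1-\delta e)b_m+\delta(\tilde h_{m-1}b_{m-1}+\tilde h_mb_{m+1})+\varepsilon(f^-_{m-1}a_{m-1}+f^+_ma_{m+1})&=0.
\end{aligned}\tag{3}
$$

For a continuation argument, replace the coupling $\delta$ in (3) by $\tau^2\delta$, with $0\le\tau\le1$. Keep $\varepsilon$ fixed as a weight, and set $a_m=\varepsilon^my_m$ and $b_m=\varepsilon^{m-1/2}y_{m-1/2}$. The two equations at site $m+1$ become rows of an operator $\mathcal L$ on $\frac12\mathbb Z$:

$$
\begin{aligned}
(\mathcal Ly)_m={}&h_my_m-e\varepsilon y_{m+1}+\varepsilon^2h_{m+1}y_{m+2}+\tau\varepsilon^{1/2}f_m^+y_{m-1/2}+\tau\varepsilon^{5/2}f^-_{m+1}y_{m+3/2},\\
(\mathcal Ly)_{m+1/2}={}&(1-\tau^2\delta e)y_{m+1/2}+\tau^2\varepsilon\tilde h_my_{m-1/2}+\tau^2\varepsilon^3\tilde h_{m+1}y_{m+3/2}\\
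&+\tau\varepsilon^{1/2}f^-_my_m+\tau\varepsilon^{5/2}f^+_{m+1}y_{m+2}.
\end{aligned}
$$

We always take $|\kappa|\le2$ and $|e|\le e_0$. The operator has range 2, and it is upper triangular at $\tau=0$. As a function of $\vartheta=\vartheta_0$, it satisfies

$$
|\mathcal L_{ij}|\le C\varepsilon^{|i-j|},\qquad \mathcal L(-\vartheta)_{-j,-i}=(-1)^{2i+2j}\mathcal L(\vartheta)_{ij}.\tag{4}
$$

A *box* of odd size $n$ with integer centre $p$ is the set $\Lambda=\{j\in\frac12\mathbb Z:|j-p|\le(n-1)/2\}$.

**Lemma 2.** *We have $\det\mathcal L_\Lambda=P_n(\cos\vartheta_p)$, where $P_n$ is a polynomial of degree at most $n$ and $|P_n(\cosh3)|\ge1$. Moreover,*

$$
|\mathcal L_\Lambda^{-1}(i,j)|\le C^n\varepsilon^{|i-j|}/|\det\mathcal L_\Lambda| .
$$

*Proof.* By (4) the determinant is even in $\vartheta_p$. The terms of $\mathcal L$ containing $e^{i\vartheta}$ act only through the combinations $y_m+i\tau\varepsilon^{1/2}y_{m-1/2}$. On $\Lambda$ they form a matrix of rank at most $n$, which bounds the degree.

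At $\vartheta_p=3i$ the matrix is diagonally dominant. Its integer rows have margin at least $7$ and its other rows at least $\frac12$. This gives the lower bound.

Conjugation by $\mathrm{diag}(\varepsilon^{\pm j})$ leaves all entries bounded. Cramer's rule and Hadamard's inequality then give the last estimate. ∎

### 3.3 Resonances and shielding

Define the resonance windows and their complement in $\mathbb R/\mathbb Z$ by

$$
O_j=\{\sigma:\|\sigma+j\alpha\|<\rho^{|j|+1}\},\qquad \mathcal G=(\mathbb R/\mathbb Z)\setminus\bigcup_{j\in\mathbb Z}O_j .
$$

The windows have total length at most $4\rho$. Call $k\ge1$ *admissible* if $\|(k+j)\alpha\|\ge\rho^{2|j|+2}$ for all $j\ne-k$.

If $\sigma\in\mathcal G$ and $\|k\alpha-\sigma\|\le C/k$, then $k$ is admissible. Indeed, when $\rho^{|j|+1}\ge2C/k$ the triangle inequality suffices. Otherwise $(k+|j|)\rho^{2|j|+2}\le\gamma$ for small $\rho$, and bounded type applies. There are two consequences.

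- If $\vartheta/\pi\in\mathcal G$, there are $R\to\infty$ such that $k=2R+1$ is admissible and $\pi k\alpha\to\vartheta$ modulo $2\pi$.
- Given $R$, there are arbitrarily large *cutoffs* $n_*\ge2R$ for which $n_*-R$, $n_*+R+1$ and $2n_*+1$ are admissible. To find them, choose $\xi$ such that $\xi-R\alpha$, $\xi+(R+1)\alpha$ and $2\xi+\alpha$ lie in $\mathcal G$, which is possible for $12\rho<1$. Then take $\|n_*\alpha-\xi\|\le C/n_*$.

Now fix such $R$ and $n_*$, and set $\theta=0$, so that $\vartheta_m=\pi\alpha(2m+1)$. A box of size $n$ *shields* a site $m$ if $m$ is at distance at least $n/6$ from its complement and $|\det\mathcal L_\Lambda|\ge c_1^n$.

**Lemma 3.** *There is $c_1>0$, depending only on $\alpha$ and $\rho$, with the following property. For each integer $m\in[0,n_*]\setminus\{R\}$, some box inside $[-n_*,n_*]$ shields either $m$ or $R$.*

*Proof.* Put $d=|m-R|$, $\ell=\lfloor\min(d-1,n_*-m)/5\rfloor$ and $n=6\ell+1$. As centres, take the integers in

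$$
[\min(m,R),\ \min(m,R)+2\ell]\ \cup\ [\max(m,R)-2\ell,\ \max(m,R)+2\ell].
$$

These are $n+1$ distinct nonnegative integers. Each corresponding box lies in $[-n_*,n_*]$ and contains $m$ or $R$ at the required depth.

For distinct centres $p,p'$ we have

$$
\|(p-p')\alpha\|\ge\rho^{Cn},\qquad \|(p+p'+1)\alpha\|\ge\rho^{Cn}.\tag{5}
$$

If $d-1\le n_*-m$, then $d\le5n$, and (5) follows from bounded type and the admissibility of $k$. Otherwise each centre is within $6n$ of $R$ or of $n_*$, and the three conditions on the cutoff cover the remaining pairs.

Next,

$$
|\cos\vartheta_p-\cos\vartheta_{p'}|=2|\sin\pi\alpha(p-p')|\,|\sin\pi\alpha(p+p'+1)| .
$$

As $p'$ runs over one of the two intervals, each of the sequences $(p-p')\alpha$ and $(p+p'+1)\alpha$ is $\gamma/n$-separated. Its $i$-th smallest distance to $\mathbb Z$ is thus at least $(i-1)\gamma/2n$. Bounding the smallest distances by (5) gives

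$$
\prod_{p'\ne p}|\cos\vartheta_p-\cos\vartheta_{p'}|\ge C^{-n}\rho^{Cn}.
$$

Lagrange interpolation of $P_n$ at $\cosh3$ now gives $|P_n(\cos\vartheta_p)|\ge c_1^n$ for some centre $p$. ∎

Let $\omega_j=\varepsilon^{0.9|j-R|}$. Suppose $\Lambda$ shields $m$ and $\mathcal Ly=0$ on $\Lambda$. By (4) and Lemma 2,

$$
\frac{|y_m|}{\omega_m}\le(C/c_1)^n\varepsilon^{n/60}\max_{j\notin\Lambda}\frac{|y_j|}{\omega_j}\le\frac12\max_{j\notin\Lambda}\frac{|y_j|}{\omega_j},\tag{6}
$$

where only sites within distance 2 of $\Lambda$ occur. At a half-integer site the same contraction follows directly from its row of $\mathcal L$. At $\tau=0$ only sites to the right occur.

## 4 Exact fractality edges at finite perturbation

For $\theta=0$, system (3) admits solutions with $a_{-m}=-a_m$ and $b_{-m}=b_m$. Call $(\kappa,e)$ a *Bloch point* if there is a nonzero real solution of this parity that is $O(\varepsilon^{1.9|m|})$.

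At a Bloch point, (2) gives $u_n=U(x_n)$ and $d_n=D(x_n)$. The functions $U,D$ are real on the real axis, 1-periodic and holomorphic for $|s|<1.9s_0$, and $D(x)=U(-x)$. The solution is bounded, so its energy lies in $\Sigma$.

### 4.1 Filling of a Bloch point

**Lemma 4.** *At any positive coupling, an exponentially decaying solution of (3) with $\theta=0$ and this parity has filling in $\frac12+\mathbb Z+\alpha\mathbb Z$. In particular, its filling is not a gap label.*

*Proof.* Put $p=cUD$ and $q(x)=U(x)D(x+\alpha)$. Sturm oscillation theory gives

$$
N=|\{p>0\}|+|\{q>0\}| .
$$

Modulo 1, each of these measures is a signed sum of the positions of the sign changes.

An orbit contains at most one zero of $c$. Two adjacent zero amplitudes in (1) would therefore propagate forever in one direction, contradicting analyticity. By (1), it also follows that $U$ and $D$ do not vanish at the zeros $\pm\frac14$ of $c$.

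At a zero $x_0$ of $U$, equation (1) gives $c(x_0)D(x_0)=-\frac12D(x_0+\alpha)\ne0$. So $p$ and $q$ have opposite signs nearby, and their contributions cancel. Similarly, near a zero of $D$ the functions $p(x)$ and $q(x-\alpha)$ have opposite signs, and together they contribute $0$ or $\pm\alpha$.

The remaining sign changes are those of the even function $p$ at $\pm\frac14$. They contribute $\pm\frac12$. ∎

### 4.2 Localization next to a Bloch point

**Lemma 5.** *Let $(\kappa,E_0/\delta)$ be a Bloch point with $\kappa$ in a small fixed neighbourhood of $J$. Then $E_0$ is a fractality edge. On one side of $E_0$,*

$$
L(E)=A|E-E_0|^{1/2}+O(|E-E_0|)\qquad(E\in\Sigma),
$$

*with $A>0$.*

*Proof.* The vector $\Psi(x)=(D(x),U(x-\alpha))^T$ satisfies $T(x)\Psi(x)=\Psi(x+\alpha)$. It has no zero in the annulus $0<s<1.9s_0$, because a zero would propagate along a dense orbit. Complete it there to a holomorphic matrix $B=(\Psi,\Phi)$ of determinant 1. Then

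$$
B(x+\alpha)^{-1}T(x)B(x)=\begin{pmatrix}1&\zeta(x)\\0&1\end{pmatrix}.
$$

In particular $L(E_0,s_0)=0$, so $E_0$ is critical by Lemma 1.

*The mean $\langle\zeta\rangle$ is nonzero.* Otherwise we could solve $\xi(x)-\xi(x+\alpha)=\zeta(x)$ holomorphically. Then $\Phi-\xi\Psi$ would be a second, independent solution in the annulus. The Fourier coefficients $\psi_m\in\mathbb C^2$ of $(U,D)$ for both solutions would be $O(\varepsilon^{1.8m})$ as $m\to+\infty$. By (1) they satisfy

$$
\Gamma(\psi_{m+1}+\psi_{m-1})=(E_0-\Pi_m)\psi_m .
$$

Here $\Pi_m$ is an orthogonal projection of rank one, and the constant symmetric matrix $\Gamma$ has eigenvalues $\delta(\kappa/\cos\pi\alpha\pm1)$. Thus $\|\Gamma^{-1}\|\le C/\delta$.

The backward $4\times4$ transfer matrix is therefore a bounded matrix plus a rank-one matrix of norm at most $C/\delta$. Its second exterior power has norm at most $C/\delta$. The wedge product of the two solutions at the origin would then be $O((C\varepsilon^{-2}\varepsilon^{3.6})^m)$ for every $m$. It would vanish, which is a contradiction.

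*Perturbation in energy.* Put $E=E_0+r$. To first order, the lower left entry of the conjugated cocycle is $rQ$. Differentiating (1) gives

$$
Q=\det\big(\Psi(x+\alpha),\partial_ET(x)\Psi(x)\big)=-2(U^2+D^2).
$$

This function is holomorphic across the real axis, so $\langle Q\rangle<0$.

On the circle $s=s_0$, conjugate by $\mathrm{diag}(1,|r|^{1/2})$. Then remove the oscillating part of the leading term by a conjugation $I+|r|^{1/2}Y(x)$, which is possible because $\alpha$ is Diophantine. The result is

$$
I+|r|^{1/2}\begin{pmatrix}0&\langle\zeta\rangle\\ \operatorname{sgn}(r)\langle Q\rangle&0\end{pmatrix}+O(r).
$$

For at least one sign of $r$, the constant matrix has eigenvalues with nonzero real part. An invariant cone then gives $L(E,s_0)=A|r|^{1/2}+O(r)$ with $A>0$. Lemma 1 transfers this to $L(E)$ on $\Sigma$.

Finally, $\Sigma$ accumulates at $E_0$ from both sides, since by Lemma 4 the filling is not a gap label. ∎

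### 4.3 Continuation from the projected model

**Proposition 6.** *Let $\vartheta/\pi\in\mathcal G$ and $N\in[0,1]$. There is a sequence of Bloch points converging to a point $(\kappa,e)$ of filling $N$. At this point, and at $\tau=1$, the equation $\mathcal L(\vartheta)y=0$ has a solution with*

$$
y_0=1,\qquad |y_j|\le\varepsilon^{0.9|j|}.\tag{7}
$$

*In particular, $|\kappa-\cos\vartheta|\le C\varepsilon^{1/2}$.*

*Proof.* Take $\theta=0$, an admissible $k=2R+1$, and a cutoff $n_*$.

*Step 1: a finite system.* Set $y_0=0$, $y_R=1$, and $y_j=0$ for $j>n_*$. Extend $y$ by parity:

$$
y_{-m}=-\varepsilon^{2m}y_m,\qquad y_{-m-1/2}=\varepsilon^{2m}y_{m-1/2}\qquad(m\ge1).
$$

The ratio $|y_j|/\omega_j$ at a reflected site is at most its value at the original site.

Impose $(\mathcal Ly)_j=0$ for $-\frac12\le j\le n_*$. By parity the equation then holds on $[-n_*,n_*]$. This is a square real system for $\kappa$, $e$ and the free $y_j$. Consider it on the open set

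$$
\Omega=\{|\kappa|<2,\ |e|<e_0,\ |y_j|<\omega_j\text{ for the free }y_j\}.
$$

*Step 2: no solution lies on $\partial\Omega$, for any $\tau$.* Take a solution in $\overline\Omega$. By (6), $R$ is not shielded, since $y_R=1$. Lemma 3 then shows that every other integer site in $[0,n_*]$ is shielded. Hence all free coordinates satisfy $|y_j|\le\omega_j/2$.

Row $R$ gives $|\kappa-\cos\vartheta_R|\le C\varepsilon^{1/2}$. The solution is also an eigenvector of the dual Hamiltonian restricted to $|m|\le n_*$, so $|e|\le e_0-1$.

*Step 3: solutions at $\tau=0$.* Here $b=0$. The one-sided form of (6) gives $y_m=0$ for $m>R$, and row $R$ then gives $\kappa=\cos\vartheta_R$. This argument also applies to the untruncated system. So $e$ is an eigenvalue of the $R\times R$ Jacobi matrix with zero diagonal and hoppings $h_1,\dots,h_{R-1}$, all of which are nonzero.

Conversely, each of its $R$ simple eigenvalues gives a solution in $\Omega$. Indeed, every box containing $R$ now has zero determinant, so all other sites are shielded. By (6), the maximum of $|y_j|/\omega_j$ is attained only at $R$.

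These solutions are nondegenerate, because the linearized system can be solved successively. The half-integer rows determine $b$. The rows $m>R$ are triangular with $h_m\ne0$. Row $R$ determines $\kappa$. The remaining rows determine the simple eigenvalue and its normalized eigenvector.

*Step 4: continuation.* Start from one of these solutions. By Brouwer degree, in the Leray–Schauder form [18], its connected component of solutions either reaches $\tau=1$ or contains another solution at $\tau=0$.

Let $n_*\to\infty$ through cutoffs. The components lie in a fixed compact metric space, given by $|y_j|\le\omega_j$ with the product topology. A subsequence converges in the Hausdorff metric to a connected set $\mathcal C$ of exact solutions, which satisfies the same alternative.

Define the filling as the density of negative eigenvalues of the symmetric matrix in (3). For $\tau>0$ this is the filling of $H$ at coupling $\tau^2\delta$. For $\tau=0$ it is the filling of the Jacobi matrix with hoppings $h_m$. It is continuous in $(\tau,\kappa,e)$, because the matrix is norm continuous and these densities of states have no atoms.

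By Lemma 4 and Step 3, the filling takes countably many values on $\mathcal C$. It is therefore constant on $\mathcal C$. Since $\mathcal C$ contains points with $\tau>0$, the constant is not a gap label.

Two distinct solutions at $\tau=0$ have the same $\kappa$ and different $e$. If they had the same filling, it would be a gap label. So the second alternative is impossible, and $\mathcal C$ reaches $\tau=1$. This gives a Bloch point with the same filling as the starting eigenvalue.

*Step 5: the limit.* Let $R\to\infty$ with $\vartheta_R\to\vartheta$ modulo $2\pi$. The eigenvalues in Step 3 become distributed according to the density of states, so we can choose them with fillings tending to $N$. Shift the solutions by $R$ and pass to a convergent subsequence. ∎

## 5 Cantor set of fractality edges

### 5.1 Dependence of the resonance on energy

From now on $\tau=1$. The next lemma identifies points to which Proposition 6 applies.

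**Lemma 7.** *There is a function $\sigma(\kappa,e)$ on $J\times[-e_0,e_0]$ with the following properties.*

1. *$|\sigma-\pi^{-1}\arccos\kappa|\le C\delta$.*
2. *It is monotone in each variable. The absolute values of its difference quotients lie in $[C^{-1},C]$ for $\kappa$, and in $[C^{-1}\delta,C\delta]$ for $e$.*
3. *If $\kappa\in J$, $N\in(0,1)\setminus(\mathbb Z+\alpha\mathbb Z)$ and $\sigma(\kappa,e_N(\kappa))\in\mathcal G$, then $(\kappa,e_N(\kappa))$ is a limit of Bloch points.*

*Proof.* Work on a slightly larger interval than $J$, with $\vartheta\in(0,\pi)$ and $\cos\vartheta$ close to $\kappa$. Write $p=(\kappa,e,\vartheta)$ and $\Lambda=[-5,5]\cap\frac12\mathbb Z$. By the choice of $J$, the numbers $|h_m|$ are bounded below for $1\le|m|\le5$. Define the Schur complement

$$
F(p)=\det\mathcal L_\Lambda\big/\det\mathcal L_{\Lambda\setminus\{0\}} .
$$

By (3), both determinants are polynomials in $\delta$. The terms of order $\delta$ in $F$ come from the loops $(0,1,\frac12,0)$ and $(0,-\frac12,-1,0)$. Hence, together with first derivatives in $p$,

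$$
F=\kappa-\cos\vartheta-\delta e\,g+O(\delta^2),\qquad g=\frac{f_1^+f_0^-}{h_1}+\frac{f_0^+f_{-1}^-}{h_{-1}} .\tag{8}
$$

At $\cos\vartheta=\kappa$, with $\nu=\cos^2\pi\alpha$, this simplifies to

$$
g=\kappa\,\frac{\nu(3-2\nu)+\kappa^2(1-2\nu)}{\nu(\nu-\kappa^2)} .
$$

The numerator of the fraction is linear in $\kappa^2$ and positive at $\kappa^2=0$ and $\kappa^2=1$. So $|g|$ is bounded below near $J$.

Suppose $\mathcal L(p)$ has a right null vector $y$ and $\mathcal L(p')$ has a left null vector $\chi$, both satisfying (7). Let $\hat y$ and $\hat\chi$ be the vectors on $\Lambda$ that equal 1 at the origin and solve the corresponding restricted equations at all other sites. They differ from $y$ and $\chi$ by $O(\varepsilon^{4.5})$ in $\ell^2$. Compare the identities

$$
\chi^T[\mathcal L(p)-\mathcal L(p')]y=0,\qquad \hat\chi^T[\mathcal L_\Lambda(p)-\mathcal L_\Lambda(p')]\hat y=F(p)-F(p').
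$$

Since $\|\mathcal L(p)-\mathcal L(p')\|\le C|p-p'|$, we obtain

$$
|F(p)-F(p')|\le\delta^2|p-p'| .\tag{9}
$$

Row 0 also gives $|F(p)|\le\delta^2$.

Now fix $\vartheta/\pi\in\mathcal G$ and a filling $N$ that is not a gap label. Proposition 6 gives a point of the curve $e=e_N(\kappa)$ with a right null vector. Applied to $-\vartheta$ and combined with (4), it gives a point of the same curve where $\mathcal L(\vartheta)$ has a left null vector. Along this curve $F$ has difference quotients $1+O(\delta)$ in $\kappa$. By (9), the two points coincide.

Let $Z$ be the set of all triples $p$ obtained in this way. Then (9) holds for every pair in $Z$. Extend $F|_Z$ to a $\delta^2$-Lipschitz function $\tilde F$ with $|\tilde F|\le\delta^2$.

Since $\partial_\vartheta F=\sin\vartheta+O(\delta)$, the equation $F=\tilde F$ has a unique solution $\vartheta=\pi\sigma(\kappa,e)$ near $\arccos\kappa$. Its graph contains $Z$. Properties 1 and 2 follow from (8).

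They imply that $\kappa\mapsto\sigma(\kappa,e_N(\kappa))$ is monotone and bi-Lipschitz. If its value lies in $\mathcal G$, the point must therefore be the one supplied by Proposition 6. This proves property 3. ∎

### 5.2 Spectrum outside the resonance windows

Put $n_0=\lceil\delta^{-1/2}\rceil$. Let $I_\kappa$ be the closed interval with centre $\pi^{-1}\arccos\kappa$ and radius $C\delta$, as in Lemma 7. Define

$$
J_\delta=\{\kappa\in J:\ I_\kappa\cap O_j=\emptyset\text{ for }|j|\le n_0\}.
$$

This is a finite union of intervals, and $|J\setminus J_\delta|\le C(\rho+\delta^{1/2})<\eta$.

**Lemma 8.** *For every $\kappa\in J_\delta$, the spectrum contains a Cantor set on which $\sigma(\kappa,e)\in\mathcal G$.*

*Proof.* Let $\mu$ be the image of the density of states of the lower band under $e\mapsto\sigma(\kappa,e)$. It is a probability measure on $I_\kappa$ without atoms. We need two estimates.

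*Upper bound.* The Thouless formula and $L\ge0$ give

$$
\int_\Sigma\ln\frac{2e_0\delta}{|E-E'|}\,dN(E')\le C\qquad(E\in\Sigma).
$$

The integrand is nonnegative. As in [19], an energy interval of length $r<\delta$ thus has mass at most $C/\ln(\delta/r)$. By Lemma 7,

$$
\mu(O_j)\le\frac{C}{|j|\ln(1/\rho)}\qquad(|j|>n_0).\tag{10}
$$

*Lower bound.* Let $E\in\Sigma$ and $r\le\frac12$. Cut an approximate eigenvector with a quadratic partition of unity on the scale $C/r$. One piece gives a unit vector $\psi$, supported on at most $C/r$ cells, with $\|(H-E)\psi\|\le r/2$.

Translation by $n$ cells with $\|n\alpha\|\le r$ changes $H$ by at most $C\delta r\le r/2$. By bounded type, such $n$ occur in every interval of length $C/r$. We can therefore choose translates of $\psi$ with well separated supports and density at least $r/C$. On their span, $H-E$ has norm at most $r$. Hence $[E-r,E+r]$ has mass at least $r/C$, and

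$$
\mu([t-r,t+r])\ge c_2r\qquad(t\in\operatorname{supp}\mu,\ r\le\tfrac12),\tag{11}
$$

with $c_2>0$ independent of $\rho$ and $\delta$.

*Nested intervals.* Put $\gamma_1=\gamma/100$ and $c_3=c_2\gamma_1/2$. Take $\rho$ so small that (10) is at most $c_3/(2|j|)$. Call a closed interval $I$ *$n$-good* if

$$
|I|\le\gamma_1/n,\qquad \mu(I)\ge c_3/n,\qquad I\cap O_j=\emptyset\ \text{ for }|j|\le n .
$$

The interval $I_\kappa$ is $n_0$-good. We show that for $n\ge n_0$, every $n$-good interval contains two disjoint $20n$-good intervals.

The windows with $n<|j|\le20n$ have centres at least $\gamma/(40n)$ apart, so at most one of them meets $I$. Removing it leaves a closed interval of mass at least $c_3/(4n)$. This contains two disjoint closed intervals, each of mass at least $c_3/(10n)$.

Let $I'$ be either of them, and put $r=\gamma_1/(40n)$. If $[t-r,t+r]\subset I'$ for some $t\in\operatorname{supp}\mu$, this subinterval is $20n$-good by (11). Otherwise all the mass of $I'$ lies within $r$ of its endpoints. One of the two end pieces then has mass at least $c_3/(20n)$ and is $20n$-good.

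Iteration produces a Cantor set in $\operatorname{supp}\mu\cap\mathcal G$. Its preimage under $\sigma(\kappa,\cdot)$ is the required set. ∎

### 5.3 Proof of the theorem

By Lemma 5 and the continuity of $L$, every limit of Bloch points over $J$ is critical and is a limit of localized points.

For (b), the map $\kappa\mapsto\sigma(\kappa,e_N(\kappa))$ is bi-Lipschitz. It takes values in $\mathcal G$ outside a set of measure at most $C\rho<\eta$. Lemma 7 now proves (b).

For (a), take $\kappa\in J_\delta$ and the Cantor set $\mathcal K_\kappa$ of Lemma 8. Only countably many of its points have a gap label as filling. The others are limits of Bloch points by Lemma 7, and hence so are all its points. Together with Lemmas 4 and 5, this also proves (c).

It remains to find localized energies at the *same* value of $\kappa$. For an open energy interval $V$ with rational endpoints, let

$$
\mathcal U_V=\{\kappa\in(-2,2):\ V\text{ contains a localized energy}\}.
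$$

This set is open, because $\Sigma$ and $L$ depend continuously on $\kappa$. Its boundary is therefore nowhere dense, and $\mathcal M=\bigcup_V\partial\mathcal U_V$ is meagre.

Let $\kappa\in J_\delta\setminus\mathcal M$ and $E\in\mathcal K_\kappa\cap V$. Choose Bloch points $(\kappa_i,E_i/\delta)\to(\kappa,E/\delta)$. By Lemma 5, $\kappa_i\in\mathcal U_V$ for large $i$. Thus $\kappa\in\overline{\mathcal U_V}$, and since $\kappa\notin\partial\mathcal U_V$, we get $\kappa\in\mathcal U_V$.

Every neighbourhood of every point of $\mathcal K_\kappa$ therefore contains a localized energy. So $\mathcal K_\kappa$ consists of fractality edges. ∎

## 6 Conclusion

The fractality edges of the ABF ladder with two fields need not be a few curves in the phase diagram. At any sufficiently small finite perturbation, localized states accumulate at nearly all the states that the projected model predicts to be critical, and these states themselves remain critical. For a generic field ratio outside small resonance zones, one Hamiltonian has a Cantor set of edges. These are limits of exact edges at fillings in $\frac12+\mathbb Z+\alpha\mathbb Z$, where the localization length diverges with exponent $1/2$.

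The classification used here is by the Lyapunov exponent. I have not determined multifractal exponents, or the spectral type beyond the absence of absolutely continuous spectrum. Part (a) is generic in the sense of Baire category, and the number of edges for Lebesgue-almost every ratio remains open. Stronger perturbations and frequencies of unbounded type are natural next problems.
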